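\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Competitive Sequencing is Optimal for\\ Incremental and Hierarchical Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The doubling algorithm of [Charikar et al., STOC 1997] maintains $k$ clusters of an arriving sequence of points, using only merges. It is $8$-competitive for both the maximum radius and the maximum diameter, and $2e$-competitive with randomization. The same factors were obtained for hierarchical clustering in [Dasgupta and Long, COLT 2002]. Both algorithms are reductions to a competitive sequencing problem, online bidding, and their factors are twice the optimal bidding ratios.

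We show that these factors cannot be improved. For the radius (online $k$-center), no online algorithm has ratio below $8$, and no randomized one has ratio below $2e$, whatever its running time. For the diameter, the same bounds hold for polynomial-time algorithms, even offline, unless $\mathrm{P}=\mathrm{NP}$ (respectively, $\mathrm{NP}=\mathrm{RP}$). The proofs extract a bidding sequence from an arbitrary clustering algorithm, and so they extend to algorithms with advice. With trusted, untrusted or noisy advice, the optimal guarantees for online $k$-center are exactly twice those for bidding. In particular, we obtain the Pareto frontier for every size of untrusted advice. Last, we show that the randomized price of hierarchy of $k$-center is $e$.
\end{abstract}

\section{Introduction}

A standard way to design an online algorithm is to guess the optimal cost, build a solution for this guess, and move to a larger guess when the current one is refuted. Every guess is paid for, so the guesses must be spaced with care. Choosing them is the {\em competitive sequencing} problem known as online bidding. Its optimal ratio is $4$ for deterministic strategies and $e$ for randomized ones~\cite{CKNY}, and it underlies algorithms for searching, scheduling and clustering; see the survey~\cite{CK}.

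Much is known about sequencing itself, including its behavior when the algorithm is given possibly erroneous advice~\cite{ADJKR,AAK,AK}. However, the reduction to sequencing goes in one direction. A good sequence yields a good algorithm, but a lower bound for sequences says nothing about algorithms that do not guess at all. The converse is known in some cases, such as size-competitive incremental medians~\cite{CKNY} and multislope ski rental~\cite{Meng}. In this work we prove it for clustering, one of the best-known applications of the method.

\subsection{Incremental and hierarchical clustering}

In {\em incremental clustering}, introduced by Charikar, Chekuri, Feder and Motwani~\cite{CCFM}, points of a metric space arrive one at a time, and the algorithm keeps them partitioned into at most $k$ clusters. Clusters may grow and merge, but they may not be split. The cost is the largest radius or the largest diameter of a cluster, and it is compared to the best partition of the same points into $k$ clusters. The {\em doubling algorithm} of~\cite{CCFM} has competitive ratio $8$ under both measures, and its randomized version has ratio $2e\approx 5.44$. For the diameter, the same work gives a $6$-competitive algorithm that computes minimum clique partitions, and hence is not efficient. The lower bounds proved there do not exceed $3$.

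In {\em hierarchical clustering}, all points are known in advance, and one seeks nested partitions that are close to optimal for every $k$ simultaneously. Dasgupta and Long~\cite{DL} gave polynomial-time algorithms with factors $8$ and $2e$ under both measures; see~\cite{DK} for their relation to the doubling algorithm. For a single value of $k$, the best polynomial-time factor is $2$ unless $\mathrm{P}=\mathrm{NP}$~\cite{Gon}.

The work closest to ours is due to Arutyunova and R\"oglin~\cite{AR}. They determined the {\em price of hierarchy}, namely the best factor attainable by nested partitions with unlimited computation. It is $4$ for the radius and $3+2\sqrt2\approx5.83$ for the diameter. These lower bounds carry over to deterministic incremental algorithms, by appending distant points to the input. To our knowledge, this left the incremental ratio for the radius between $4$ and $8$, and the best polynomial-time factor for the diameter between $5.83$ and $8$.

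\subsection{Competitive sequencing with advice}

Suppose that the algorithm receives $b$ bits of advice about its input. In the {\em untrusted} model~\cite{ADJKR}, one studies the tradeoff between the ratio under correct advice (the {\em consistency}) and the ratio under arbitrary advice (the {\em robustness}). In the {\em noisy} model, the bits are answers to queries, and at most $H$ of them are false.

Angelopoulos, Ars\'enio and Kamali~\cite{AAK} determined the optimal untrusted tradeoff for competitive sequencing, for every $b$. They also gave upper and lower bounds for the noisy model, and raised the prospect of extending this analysis to more general online problems; see also~\cite{AK}. A difficulty with such an extension is that the advice may then describe any feature of a complex input, and not only the optimal cost.

Error-free advice of size $b$ is equivalent to keeping $L=2^b$ solutions in parallel. This variant has been studied for clustering: McCutchen and Khuller~\cite{MK} run $L$ staggered copies of the doubling algorithm, and obtain the ratio $2(L+1)^{1+1/L}/L$ (see also~\cite{Guha}).

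\subsection{Contributions}

We begin with the radius (Section~\ref{sec:radius}). We show that the optimal competitive ratio of incremental clustering is exactly $8$, and exactly $2e$ with randomization (Theorem~\ref{thm:radius}). This follows from a stronger statement: on a fixed family of inputs, the cost of every algorithm dominates the cost of a single bidding strategy, for all targets at once (Theorem~\ref{thm:universal}).

Next, we turn to the diameter (Section~\ref{sec:diameter}). We show that hierarchical clustering is NP-hard to approximate within any factor below $8$, and that a randomized factor below $2e$ would imply $\mathrm{NP}=\mathrm{RP}$. The same holds for incremental clustering (Theorem~\ref{thm:diameter}). Thus the algorithms of~\cite{CCFM,DL} are optimal among efficient algorithms, although better hierarchies always exist.

In Section~\ref{sec:advice} we prove a transfer theorem for all advice models with finitely many messages: the optimal guarantees for clustering are twice those for bidding (Theorem~\ref{thm:transfer}). In other words, advice about the optimal cost is as good as advice about anything else. The results of~\cite{AAK} therefore apply to clustering, and the ratio of~\cite{MK} is optimal for every number of parallel solutions. Last, in Section~\ref{sec:price} we determine the randomized price of hierarchy for the radius.

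We borrow from~\cite{AR} the idea of using many scales with rapidly decreasing cluster counts, and of reading a sequence of scales from a given hierarchy. Our instances are different: they are products, with one or more coordinates per scale. The product structure gives short counting proofs, and it lets us hide the optimal solution in each coordinate separately. For the radius, we hide it by revealing the optimal centers last. For the diameter, we hide it in a hard instance of graph coloring.

Two cases remain open: the incremental ratio for the diameter with unlimited computation, which lies in $[3+2\sqrt2,6]$, and the offline polynomial-time factor for the radius, which lies in $[4,8]$.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. An {\em incremental algorithm} maintains a partition of the points received so far into at most $k$ clusters. Each cluster must be contained in a cluster of the next partition. The {\em radius} of a cluster $C$ is $\min_z\max_{x\in C}d(z,x)$, where the center $z$ ranges over the points received so far. Our results on incremental clustering are unchanged if $z$ is required to lie in $C$.

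We denote by $A(\sigma)$ the cost of algorithm $A$ at the end of input $\sigma$, and by $\Opt(\sigma)$ the optimal cost; the measure will be clear from the context. The algorithm is {\em $c$-competitive} if $\E[A(\sigma)]\le c\cdot\Opt(\sigma)$ for all $k$ and $\sigma$. A {\em hierarchy} on a finite set $P$ consists of a partition into at most $k$ clusters for each $k\le |P|$, where each partition refines those with smaller $k$. It has {\em factor $c$} if, for every $k$, its (expected) cost is at most $c$ times the optimum for $k$ clusters.

A {\em bidding strategy} is a set $X\subseteq(0,\infty)$ of bids with no positive accumulation point. On a target $u>0$, it pays every bid smaller than $u$, as well as the smallest bid that is at least $u$. We denote the total by $\cost(X,u)$, which is $\infty$ if no bid reaches $u$. The cost is nondecreasing in $u$. The {\em ratio} of a possibly random strategy is $\sup_u\E[\cost(X,u)]/u$. For a finite set $U$ of targets, a strategy {\em over $U$} is a subset of $U$ that contains $\max U$, and its ratio is taken over $u\in U$.

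\begin{theorem}[\cite{CKNY}]\label{thm:bidding}
The strategy $\{2^j:j\in\mathbb Z\}$ has ratio $4$. The strategy $\{e^{j+\xi}:j\in\mathbb Z\}$, with $\xi$ uniform in $[0,1)$, has ratio $e$. Conversely, for every $\eps>0$ and all large $n$, every deterministic strategy over $[n]$ has ratio greater than $4-\eps$, and every randomized one has ratio greater than $e-\eps$.
\end{theorem}

All our upper bounds come from the algorithm of~\cite{CCFM}, which we restate for an arbitrary strategy.

\begin{proposition}\label{prop:upper}
For every strategy $X$ there is an incremental algorithm whose cost is at most $\cost(X,2\,\Opt)$ under the radius, and at most $2\,\cost(X,\Opt)$ under the diameter. Its cost is $0$ if $\Opt=0$.
\end{proposition}

\begin{proof}
The algorithm keeps a threshold $\tau$, initially $0$, and a center in each cluster. The centers are pairwise more than $\tau$ apart. A new point joins a cluster whose center is within distance $\tau$, if there is one, and otherwise it opens a new cluster.

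Suppose that this creates $k+1$ clusters, and let $\delta>\tau$ be the smallest distance between their centers. The algorithm raises $\tau$ to the smallest bid that is at least $\delta$ (to $\infty$ if there is none). It keeps a maximal subset of centers that are pairwise more than $\tau$ apart, and merges every other cluster into one whose kept center is within $\tau$ of its own. At most $k$ clusters remain.

By induction, the distance from any point to its center is at most the sum of the thresholds used so far. This sum is at most $\cost(X,\delta)$, for the latest value of $\delta$. Two of the corresponding $k+1$ centers share an optimal cluster. Hence $\delta\le2\,\Opt$ under the radius, and $\delta\le\Opt$ under the diameter.
\end{proof}

\section{Optimal incremental clustering under the radius}\label{sec:radius}

We start with an outline. The input begins with a high-dimensional grid, in which each coordinate has a weight $u_i$, and heavier coordinates take many more values. Distant points then arrive, and they leave fewer and fewer clusters for the grid. At stage $i$, there are just enough clusters to cover the grid by parallel lines of weight $u_i$. The algorithm must then spread its clusters along some coordinate of weight at least $u_i$, and we read this weight as a bid. Since clusters are never split, the bids add up (Lemma~\ref{lem:grid}). Last, the input reveals a center for each line, which halves the optimum but does not help the algorithm.

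Fix $U=\{u_1<\cdots<u_n\}\subset(0,\infty)$, an integer $T\ge1$, and $\eps\in(0,1)$. A {\em direction} is a pair $(i,t)\in[n]\times[T]$, and its {\em level} is $i$. Define
\[
Q=\lceil 2n^3T^2/\eps\rceil,\qquad m_i=Q^{nT+1}\prod_{g<i}m_g^T,
\]
\[
P=\prod_{(i,t)}[m_i],\qquad Y=\prod_{(i,t)}\big([m_i]\cup\{*\}\big),\qquad N=|P|,\qquad K_i=N/m_i .
\]
In a coordinate of level $i$, two distinct numbers are at distance $u_i$, and $*$ is at distance $u_i/2$ from every number. The distance in $Y$ is the sum over all coordinates.

Fixing every coordinate except $(i,t)$ partitions $P$ into $K_i$ {\em lines}. The {\em hub} of such a line is the point of $Y$ with $*$ in coordinate $(i,t)$ that agrees with the line elsewhere. It is at distance $u_i/2$ from each point of the line.

In the next lemma, one should think of $z_{i,t}(x)$ as the center of the cluster of $x$.

\begin{lemma}\label{lem:grid}
Let $\C_1,\ldots,\C_n$ be partitions of $P$, each refining the next, with $|\C_i|\le K_i$. For each $(i,t)$, let $z_{i,t}:P\to Y$ be constant on every part of $\C_i$. Then for all but at most $\eps N$ points $x\in P$, there exist a strategy $X$ over $U$, and a direction $j_\ell$ of level $\ell$ for each bid $u_\ell\in X$, with the following property. For every $(i,t)$, if $X$ pays the bid $u_\ell$ on target $u_i$, then $x$ and $z_{i,t}(x)$ differ in coordinate $j_\ell$.
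\end{lemma}

\begin{proof}
Let $x$ belong to the part $C$ of $\C_h$. We say that $x$ is {\em $h$-rare} in direction $j$ if fewer than $|C|/Q$ points of $C$ agree with $x$ in coordinate $j$. We discard two kinds of points.

First, we discard $x$ if, for some $h$, it is not $h$-rare in any direction of level at least $h$. Fix $h$ and a part $C\in\C_h$. In each coordinate, at most $Q$ values are taken by $|C|/Q$ or more points of $C$. Hence $C$ contains at most $Q^{nT}\prod_{g<h}m_g^T=m_h/Q$ such points. Summing over the at most $N/m_h$ parts, and then over $h$, we discard at most $nN/Q$ points.

Second, we discard $x$ if there are $h\le i$, $t$ and $j$ such that $x$ is $h$-rare in direction $j$ and agrees with $z_{i,t}(x)$ in coordinate $j$. Fix $h,i,t,j$ and a part $C\in\C_h$. Since $\C_h$ refines $\C_i$, the map $z_{i,t}$ is constant on $C$. All such points of $C$ therefore have the same value in coordinate $j$, and by rarity there are fewer than $|C|/Q$ of them. There are at most $n^3T^2$ choices of $h,i,t,j$, so we discard at most $n^3T^2N/Q$ points.

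In total, at most $\eps N$ points are discarded. Let $x$ be any other point, and set $h_1=1$. Given $h_s\le n$, choose a direction of some level $\ell_s\ge h_s$ in which $x$ is $h_s$-rare. Call it $j_{\ell_s}$, and set $h_{s+1}=\ell_s+1$. The process ends when $\ell_s=n$, and it defines the strategy $X=\{u_{\ell_1},u_{\ell_2},\ldots\}$. The bid $u_{\ell_s}$ is paid on target $u_i$ exactly when $h_s\le i$. In this case $x$ and $z_{i,t}(x)$ differ in coordinate $j_{\ell_s}$, because $x$ was not discarded.
\end{proof}

We now turn the grid into a family of inputs.

\begin{theorem}\label{thm:universal}
For every $U=\{u_1<\cdots<u_n\}$ and $T\ge1$, there exist $k$, a finite metric space, and inputs $\sigma_{i,t}$ of optimal radius $u_i/2$, for $(i,t)\in[n]\times[T]$, such that the following holds. For every deterministic incremental algorithm $A$ there is a strategy $X_A$ over $U$ such that, for each $i$,
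\[
A(\sigma_{i,t})\ge\cost(X_A,u_i)\qquad\text{for all $t\in[T]$ with at most one exception.}
\]
\end{theorem}

\begin{proof}
Take the grid with $\eps=1/2$, and let $k=N$. Let $\Delta=T\sum_iu_i$, which is the diameter of $Y$. Add {\em distant} points $f_1,\ldots,f_N$, at distance $\Delta$ from each other and from all of $Y$. The input $\sigma_i$ consists of $P$, in a fixed order, followed by $f_1,\ldots,f_{N-K_i}$. Thus $\sigma_i$ is a prefix of $\sigma_{i+1}$. The input $\sigma_{i,t}$ consists of $\sigma_i$, followed by the $K_i$ hubs of direction $(i,t)$.

We first compute the optimum. Using one cluster for each distant point, and one for each line together with its hub, gives radius $u_i/2$. A solution of smaller radius has clusters of diameter less than $u_i$. Its distant points are then singletons, so at most $K_i$ clusters meet $P$. Within such a cluster, the points of $P$ agree in all coordinates of level at least $i$, so there are at most $\prod_{g<i}m_g^T<m_i$ of them. These clusters cannot cover $P$. Hence $\Opt(\sigma_{i,t})=u_i/2$.

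Now consider $A$. Call stage $i$ {\em regular} if every distant point is a singleton cluster after $\sigma_i$. In this case, let $\C_i$ be the partition of $P$ at that time; it has at most $k-(N-K_i)=K_i$ parts. Otherwise, let $\C_i=\{P\}$. A cluster that contains a distant point and some other point has radius at least $\Delta$, and it is never split. So all stages after an irregular one are irregular, and the partitions $\C_i$ are nested.

If $A(\sigma_{i,t})<\Delta$, then stage $i$ is regular, and we let $z_{i,t}(x)$ be the center of the cluster of $x$ after $\sigma_{i,t}$. This center is a point of $P$ or a hub of direction $(i,t)$, and it is constant on each part of $\C_i$. If $A(\sigma_{i,t})\ge\Delta$, we let $z_{i,t}$ be any constant map.

Lemma~\ref{lem:grid} yields a point $x$, a strategy $X_A$, and directions $j_\ell$. For each $i$, at most one direction $(i,t)$ is among the $j_\ell$; this is the exception. Consider any other $t$. If $A(\sigma_{i,t})\ge\Delta$, the claim holds because $\Delta\ge\cost(X_A,u_i)$. Otherwise, $z_{i,t}(x)$ has no $*$ in any coordinate $j_\ell$. Each bid $u_\ell$ that is paid on target $u_i$ then contributes $u_\ell$ to the distance between $x$ and $z_{i,t}(x)$. Therefore
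\[
A(\sigma_{i,t})\ge d\big(x,z_{i,t}(x)\big)\ge\cost(X_A,u_i).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:radius}
Under the radius measure, the optimal competitive ratio of incremental clustering is $8$ for deterministic algorithms and $2e$ for randomized algorithms. The lower bounds hold even if the metric space is known in advance and computation is unlimited.
\end{theorem}

\begin{proof}
The upper bounds are those of~\cite{CCFM}, and follow from Theorem~\ref{thm:bidding} and Proposition~\ref{prop:upper}. For the lower bounds, let $A$ be $c$-competitive, and apply Theorem~\ref{thm:universal} with $U=[n]$. If $A$ is randomized, we apply the theorem to each outcome of its coins, so that $X_A$ is a random strategy. Averaging over $t$ gives, for every $i$,
\[
\Big(1-\frac1T\Big)\,\E[\cost(X_A,u_i)]\le\frac1T\sum_{t=1}^T\E[A(\sigma_{i,t})]\le\frac c2\,u_i .
\]
Letting $n$ and $T$ grow, Theorem~\ref{thm:bidding} shows that $c/2\ge e$, and that $c/2\ge4$ if $A$ is deterministic.
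\end{proof}

The number of clusters in the construction is doubly exponential in $n$, so the theorem concerns the ratio over all $k$.

\begin{remark}
The lower bounds persist if, after each arrival, the algorithm may also detach $g(k)$ points from their clusters, for an arbitrary function $g$. Replace each point of $\sigma_n$ by a block of coincident copies. Going backwards, make each block longer than $g(k)$ times the total number of later arrivals in all inputs $\sigma_{i,t}$. For a deterministic algorithm, each block then has a copy that is never detached after the block ends, in any of these inputs. The proof of Theorem~\ref{thm:universal} applies to the partitions induced on these copies.
\end{remark}

\section{Optimal efficient clustering under the diameter}\label{sec:diameter}

The hubs of the previous section do not reduce the optimal diameter, so the additional factor $2$ must come from elsewhere. We let each coordinate range over the vertices of a graph, in which non-adjacent vertices are twice as far apart as adjacent ones. Such metrics are the standard tool for proving hardness for a single $k$. If the graph is a union of few cliques, the optimum pays the smaller distance. If it has no large clique, we will find two points of one cluster that pay the larger distance in the coordinates of {\em all} bids (Lemma~\ref{lem:pair}). The following result, stated here for the complement graph, says that these cases are hard to tell apart.

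\begin{theorem}[Feige and Kilian~\cite{FK}, derandomized by Zuckerman~\cite{Zuc}]\label{thm:coloring}
For every $\eta>0$, it is NP-hard to distinguish between the following cases for a graph $G$ on $\nu$ vertices.
\begin{itemize}
\item {\sc Yes}: the vertices can be partitioned into at most $\nu^\eta$ cliques.
\item {\sc No}: every clique has at most $\nu^\eta$ vertices.
\end{itemize}
\end{theorem}

Fix $U=\{u_1<\cdots<u_n\}$. Define integers $S_0=0$ and, for $i\in[n]$,
\[
a_i=5S_{i-1}+n+2,\qquad S_i=S_{i-1}+a_i .
\]
Let $G=(V,E)$ be an instance of Theorem~\ref{thm:coloring} with $\eta=1/a_n$. We may assume that $\nu\ge2n$.

Let $G_i$ be the strong power of $G$ on the vertex set $V_i=V^{a_i}$. That is, two distinct tuples are adjacent if their entries are equal or adjacent in every position. A product of cliques of $G$ is a clique of $G_i$, and each projection of a clique of $G_i$ is a clique of $G$. Since $\eta a_i\le1$, the set $V_i$ can be partitioned into at most $\nu$ cliques in the {\sc Yes} case. In the {\sc No} case, $G_i$ has no clique of size greater than $\nu$.

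For this section, we set
\[
P=V_1\times\cdots\times V_n,\qquad N=|P|=\nu^{S_n},\qquad K_i=\nu N/|V_i|=\nu^{1-a_i}N .
\]
In coordinate $i$, adjacent vertices are at distance $u_i$, and distinct non-adjacent vertices are at distance $2u_i$. In the latter case we call the two vertices {\em opposed}. The distance in $P$ is again the sum over all coordinates. For fixed $U$, this metric space can be built in polynomial time.

In the {\sc Yes} case, $P$ has a partition into at most $K_i$ clusters of diameter at most $u_i$: fix all coordinates other than $i$, and let coordinate $i$ range over one clique of the partition of $V_i$. The {\sc No} case is the subject of the next lemma.

\begin{lemma}\label{lem:pair}
In the {\sc No} case, let $\C_1,\ldots,\C_n$ be partitions of $P$, each refining the next, with $|\C_i|\le K_i$. Then there is a strategy $X$ over $U$ such that, for every $i$, some part of $\C_i$ has diameter at least $2\,\cost(X,u_i)$.
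\end{lemma}

\begin{proof}
Write $P_{\le\ell}=V_1\times\cdots\times V_\ell$ and $P_{>\ell}=V_{\ell+1}\times\cdots\times V_n$, where an empty product has one element. We construct levels $0=\ell_0<\ell_1<\ell_2<\cdots$, ending at $n$. After step $s$, with $\ell=\ell_s$, we will have prefixes $p,p'\in P_{\le\ell}$ and a set $W\subseteq P_{>\ell}$ such that:
\begin{enumerate}
\item[(1)] $p$ and $p'$ are opposed in each of the coordinates $\ell_1,\ldots,\ell_s$;
\item[(2)] if $s\ge1$, then for every $w\in W$ the points $(p,w)$ and $(p',w)$ lie in the same part of $\C_{\ell_{s-1}+1}$;
\item[(3)] $|W|\ge\gamma\,|P_{>\ell}|$, where $\gamma=\nu^{-4S_\ell}$.
\end{enumerate}
For $s=0$, we take empty prefixes and $W=P$.

Suppose that $\ell<n$, and let $h=\ell+1$. For each $w\in W$, the points $(p,w)$ and $(p',w)$ lie in the same part of $\C_h$, by (2) and nesting. Divide $W$ into at most $K_h$ {\em classes} according to this part. For $g\in\{h,\ldots,n\}$, call a suffix $v\in P_{>g}$ {\em rich} if, within some class, the elements that end in $v$ take more than $\nu$ distinct values in coordinate $g$.

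We claim that at least half of the elements of $W$ have a rich suffix. Consider the elements of one class that have none, and list their coordinates from $n$ down to $h$. Given the coordinates listed so far, there are at most $\nu$ choices for the next one. So each class has at most $\nu^n$ such elements. By (3), we have $|W|\ge\nu^{-5S_\ell}N$, and the total over all classes is at most
\[
K_h\nu^n=\nu^{n+1-a_h}N=\nu^{-1-5S_\ell}N\le|W|/2 .
\]
This proves the claim. Consequently, for some $g$, at least $|W|/(2n)$ elements of $W$ have a rich suffix in $P_{>g}$. Each such suffix belongs to at most $|P_{>\ell}|/|P_{>g}|$ elements. Hence at least a fraction $\gamma/(2n)$ of $P_{>g}$ is rich. We set $\ell_{s+1}=g$.

Let $v\in P_{>g}$ be rich. As $G_g$ has no clique of size greater than $\nu$, some class contains elements $w,w'$ that end in $v$ and are opposed in coordinate $g$. The points $(p,w)$ and $(p',w')$ then lie in the same part of $\C_h$. They both end in $v$, and they are opposed in coordinates $\ell_1,\ldots,\ell_s,g$. Choose one such pair of points for each rich $v$.

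The prefixes of these two points in $P_{\le g}$ form one of $\nu^{2S_g}$ possible pairs. Take the most frequent pair as the new $(p,p')$, and the suffixes $v$ that give rise to it as the new $W$. Conditions (1) and (2) hold for step $s+1$. The density of the new $W$ in $P_{>g}$ is at least
\[
\frac{\gamma}{2n\,\nu^{2S_g}}\ge\nu^{-4S_\ell-1-2S_g}\ge\nu^{-4S_g},
\]
where the last inequality uses $S_g\ge 6S_\ell+1$. This gives (3), and completes the construction.

Let $X=\{u_{\ell_1},u_{\ell_2},\ldots\}$. Given $i$, let $s$ be such that $\ell_{s-1}<i\le\ell_s$. The set $W$ of step $s$ is nonempty. By (1) and (2), some part of $\C_{\ell_{s-1}+1}$, and hence some part of $\C_i$, contains two points at distance at least $2(u_{\ell_1}+\cdots+u_{\ell_s})=2\,\cost(X,u_i)$.
\end{proof}

\begin{theorem}\label{thm:diameter}
Under the diameter measure, the following hold for the factor of a hierarchy, and also for the competitive ratio of an incremental algorithm. For any constant $c<8$, no polynomial-time algorithm achieves $c$, unless $\mathrm{P}=\mathrm{NP}$. For any constant $c<2e$, no randomized polynomial-time algorithm achieves $c$, unless $\mathrm{NP}=\mathrm{RP}$.
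\end{theorem}

\begin{proof}
Given an algorithm and a graph $G$, we compute numbers $D_1,\ldots,D_n$ as follows. For a hierarchical algorithm, $D_i$ is the cost of its partition of $P$ into at most $K_i$ clusters.

For an incremental algorithm, we set $k=N$ and present $P$, followed by distant points at distance $\Delta=2\sum_iu_i$ from all other points. We let $D_i$ be the cost after $N-K_i$ distant points have arrived, and define the partitions $\C_i$ as in the proof of Theorem~\ref{thm:universal}. Note that $D_i\ge\Delta$ at an irregular stage, and that $\Delta$ is at least twice the cost of any strategy over $U$.

In both settings, we obtain the following.
\begin{enumerate}
\item[(Y)] In the {\sc Yes} case, the optimal cost that corresponds to $D_i$ is at most $u_i$.
\item[(N)] In the {\sc No} case, by Lemma~\ref{lem:pair}, there is a strategy $X$ over $U$ with $D_i\ge2\,\cost(X,u_i)$ for all $i$.
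\end{enumerate}

Suppose that a deterministic algorithm achieves $c<8$. By Theorem~\ref{thm:bidding}, we can fix $U=[n]$ so that every strategy over $U$ has ratio greater than $c/2$. Then $D_i\le c\,u_i$ holds for all $i$ in the {\sc Yes} case, and fails for some $i$ in the {\sc No} case. This decides the problem of Theorem~\ref{thm:coloring}.

Next, suppose that a randomized algorithm achieves $c<2e$, and fix $c'\in(c,2e)$. By Theorem~\ref{thm:bidding} and the minimax theorem, we can fix $U=[n]$ and a probability vector $\mu$ such that
\[
\sum_i\mu_i\,\frac{\cost(X,u_i)}{u_i}\ge\frac{c'}2\qquad\text{for every deterministic strategy $X$ over $U$.}
\]
We accept $G$ if $\sum_i\mu_iD_i/u_i<c'$. In the {\sc No} case, we never accept. In the {\sc Yes} case, the sum has expectation at most $c$, so we accept with probability at least $1-c/c'$ by Markov's inequality. Hence $\mathrm{NP}\subseteq\mathrm{RP}$.

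Finally, the vector $(D_i)$ takes its values in a finite set that does not depend on $G$. Both tests are therefore fixed finite tables, and take polynomial time.
\end{proof}

\section{Incremental clustering with noisy advice}\label{sec:advice}

We now show that the correspondence with bidding is preserved when advice is available. We treat all models at once, by separating what the oracle means to say from what the algorithm observes.

\begin{definition}
A {\em specification} is a function $\rho:\Theta\times O\to[1,\infty]$, where $\Theta$ is a finite set of messages and $O$ is a finite set of observations. A problem {\em meets $\rho$} if there exist an oracle $\theta$, mapping inputs to messages, and an algorithm $A_o$ for each $o\in O$, such that
\[
\E[A_o(\sigma)]\le\rho(\theta(\sigma),o)\cdot\Opt(\sigma)
\]
for all $\sigma$ and $o$ with $\rho(\theta(\sigma),o)<\infty$. For bidding, the input is a target $u$, the optimum is $u$, and the algorithms are strategies.
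\end{definition}

For untrusted advice of size $b$, we take $\Theta=O=\{0,1\}^b$. We let $\rho(\theta,o)=c$ if $o=\theta$, and $\rho(\theta,o)=r$ otherwise; here $c$ is the consistency and $r$ is the robustness. The case $r=\infty$ is trusted advice.

For noisy advice, the algorithm asks $b$ adaptive queries, each about membership of the input in a set of its choice. The message lists the true answers at all nodes of the query tree, and the observation is the sequence of answers received. We let $\rho(\theta,o)=c$ if at most $H$ of these answers are false, and $\rho(\theta,o)=r$ otherwise. The cases $r=\infty$ and $r<\infty$ are the standard and the robust noisy models of~\cite{AAK}.

\subsection{The transfer theorem}

Our lower-bound instances involve finitely many targets. The following compactness statement lets us pass to all targets. It holds for both deterministic and randomized strategies.

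\begin{lemma}[Appendix]\label{lem:compact}
If bidding over $U$ meets $\rho$ for every finite set $U$ of positive rationals, then bidding meets $(1+\eps)\rho$ for every $\eps>0$.
\end{lemma}

\begin{theorem}\label{thm:transfer}
Let $\rho$ be a specification. Statements (a) and (b) hold for deterministic algorithms, and also for randomized algorithms.
\begin{enumerate}
\item[(a)] If bidding meets $\rho$, then incremental clustering meets $2\rho$ under both measures.
\item[(b)] If incremental clustering under the radius meets $2\rho$ for every $k$ and every finite metric space, then bidding meets $(1+\eps)\rho$ for every $\eps>0$.
\item[(c)] If incremental clustering under the diameter meets $2\rho$ with deterministic polynomial-time algorithms and an arbitrary oracle, then deterministic bidding meets $(1+\eps)\rho$ for every $\eps>0$, unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

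\begin{proof}
For (a), apply Proposition~\ref{prop:upper} to each strategy. The oracle sends the bidding message for the target $2\,\Opt$ under the radius, and for the target $\Opt$ under the diameter.

For (b), fix a finite set $U$ and $\delta\in(0,1)$, and apply Theorem~\ref{thm:universal} with $T\ge|O|/\delta$. Each algorithm $A_o$ yields a strategy $X_o$ over $U$, which is random if $A_o$ is. Fix $i$ and $o$. Let $w=\E[\cost(X_o,u_i)]$, and let $w_t$ be the contribution to this expectation of the outcomes in which $t$ is the exception. Then
\[
\sum_tw_t\le w\qquad\text{and}\qquad\E[A_o(\sigma_{i,t})]\ge w-w_t .
\]
Fewer than $1/\delta$ indices $t$ have $w_t>\delta w$. By the choice of $T$, there is an index $t_i$ that avoids this event for all $o$ simultaneously. Let the bidding oracle send, on target $u_i$, the message $\theta_i=\theta(\sigma_{i,t_i})$. For every $o$, we get
\[
(1-\delta)\,\E[\cost(X_o,u_i)]\le\E[A_o(\sigma_{i,t_i})]\le2\rho(\theta_i,o)\cdot\frac{u_i}2 .
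\]
So bidding over every $U$ meets $\rho/(1-\delta)$. Since $\delta$ is arbitrary, Lemma~\ref{lem:compact} gives the result.

For (c), suppose that the conclusion fails. By Lemma~\ref{lem:compact}, there is a finite set $U$ of rationals over which bidding does not meet $\rho$. Given a graph $G$, run each $A_o$ as in the proof of Theorem~\ref{thm:diameter}, and let $D_{i,o}$ be the resulting costs. Accept if, for every $i$, there is a message $\theta_i$ such that $D_{i,o}\le2\rho(\theta_i,o)u_i$ for all $o$. In the {\sc Yes} case, the messages of the oracle have this property, by (Y). In the {\sc No} case, such messages, together with the strategies given by (N), would meet $\rho$ over $U$. Hence $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\subsection{Consequences for trusted, untrusted and noisy advice}

For $r\ge4$, let $I_r=\{\beta>1:\beta^2/(\beta-1)\le r\}$, where $I_\infty=(1,\infty)$. For a real number $L\ge1$, define
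\[
\Phi(L,r)=\min_{\beta\in I_r}\frac{\beta^{1+1/L}}{\beta-1},\qquad\text{so that}\qquad\Phi(L,\infty)=\frac{(L+1)^{1+1/L}}{L}.
\]
Also, let $\Lambda=2^b/\sum_{j\le H}\binom bj$, and let $M$ be the largest size of a set in which an unknown element can be identified by $b$ queries with at most $H$ false answers. These quantities govern the bounds for sequencing in~\cite{AAK,AK}. We obtain their counterparts for clustering.

\begin{corollary}[Appendix]\label{cor:advice}
The following hold for deterministic incremental clustering under the radius. They also hold for polynomial-time algorithms under the diameter, unless $\mathrm{P}=\mathrm{NP}$.
\begin{enumerate}
\item[(i)] With $L$ parallel solutions, the optimal ratio is $2(L+1)^{1+1/L}/L$.
\item[(ii)] With $b$ bits of untrusted advice, the robustness is at least $8$. For every $r\ge4$, the optimal consistency at robustness $2r$ is $2\,\Phi(2^b,r)$.
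\item[(iii)] With $b$ queries, at most $H$ false answers, and robustness $2r$ for $r\in[4,\infty]$, the optimal ratio lies between $2\,\Phi(\Lambda,r)$ and $2\,\Phi(M,r)$.
\end{enumerate}
\end{corollary}

Part (i) matches the algorithm of~\cite{MK}. It applies to algorithms that keep $L$ merge-only clusterings, and is not a memory lower bound for general streaming algorithms. In part (iii), any remaining gap belongs to bidding alone: by Theorem~\ref{thm:transfer}, the optimal ratio for clustering is exactly twice the optimal ratio for bidding with the same $b$, $H$ and $r$.

\section{An application: The price of hierarchy}\label{sec:price}

Without hubs, Lemma~\ref{lem:grid} also applies to offline hierarchies with unlimited computation. Here, as usual, the center of a cluster may be any input point. The lemma gives a short proof of the lower bound $4$ of~\cite{AR}, and it settles the randomized case. Since it holds for almost all points, it also applies to {\em $k$-median}, where the cost is the sum of the distances from the points to the centers of their clusters.

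\begin{theorem}
Under the radius, every finite metric space has a random hierarchy of factor $e$, and no smaller constant suffices. For $k$-median, no constant below $e$ suffices, even for random hierarchies.
\end{theorem}

\begin{proof}
For the upper bound, we use the usual construction with optimal covers (see~\cite{AR}), together with the random strategy $X$ of Theorem~\ref{thm:bidding}. Start with singletons, and process the bids in increasing order. For a bid $x$, take a minimum cover of the input by balls of radius $x$ centered at input points, and assign each current center to a ball that contains it. Merge, two at a time, the clusters assigned to the same ball, and adopt the center of that ball. Each radius grows by at most $x$. If $u$ is the optimal radius for $k$ clusters, then at most $k$ clusters remain after the first bid that reaches $u$. The partition into $k$ clusters thus has radius at most $\cost(X,u)$, which is at most $eu$ in expectation.

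For the lower bounds, take the grid $P$ of Section~\ref{sec:radius}, with $U=[n]$ and $T=1$. With $K_i$ clusters, the lines give radius at most $u_i$, and $k$-median cost at most $Nu_i$. Apply Lemma~\ref{lem:grid} to the partitions of a given hierarchy and their centers $z_{i,1}$. For at least $(1-\eps)N$ points $x$, we obtain a strategy $X_x$ with $d(x,z_{i,1}(x))\ge\cost(X_x,u_i)$ for all $i$.

Choose $x$ uniformly among these points. With $K_i$ clusters, the hierarchy has radius at least $\E[\cost(X_x,u_i)]$, and $k$-median cost at least $(1-\eps)N\,\E[\cost(X_x,u_i)]$. For a random hierarchy, we also average over its outcomes. In both cases, the bound follows from Theorem~\ref{thm:bidding}, as $n\to\infty$ and $\eps\to0$.
\end{proof}

\appendix

\section{Omitted proofs of Section~\ref{sec:advice}}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Fix a rational $q\in(1,1+\eps]$, and let $\Gamma=\{q^j:j\in\mathbb Z\}$. For each $n$, take an oracle $\theta_n$ and strategies $X_{n,o}$ that meet $\rho$ over $\{q^j:|j|\le n\}$. We view the strategies as random elements of the compact space $\{0,1\}^\Gamma$. Along a subsequence, $\theta_n(u)$ is eventually equal to some $\theta(u)$ for each $u\in\Gamma$, and each $X_{n,o}$ converges in distribution to some $X_o$. The limits are deterministic if the $X_{n,o}$ are.

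For fixed $u\in\Gamma$, the map $X\mapsto\cost(X,u)$ is an increasing limit of functions of finitely many coordinates: ignore the very small bids, and cap the last bid. It is therefore lower semicontinuous, and
\[
\E[\cost(X_o,u)]\le\liminf_n\E[\cost(X_{n,o},u)]\le\rho(\theta(u),o)\,u .
\]
For an arbitrary target $u$, the oracle sends the message of the smallest $u'\in\Gamma$ with $u'\ge u$. This loses a factor of at most $q$, since the cost is nondecreasing in the target.
\end{proof}

The bounds for sequencing that underlie Corollary~\ref{cor:advice} are from~\cite{AAK,AK}. For completeness, we derive them in our formulation. The {\em upper logarithmic density} of a set $B\subseteq[1,\infty)$ is $\limsup_{y\to\infty}\frac1{\ln y}\int_{B\cap[1,y]}\frac{du}u$.

\begin{lemma}\label{lem:density}
Let $X$ be a deterministic strategy of ratio at most $r\in[4,\infty]$, and let $L\ge1$. If the set $B=\{u\ge1:\cost(X,u)\le cu\}$ has upper logarithmic density at least $1/L$, then $c\ge\Phi(L,r)$.
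\end{lemma}

\begin{proof}
Since $B$ is unbounded, the bids that are at least $1$ form an unbounded sequence $x_0<x_1<\cdots$, and all costs $s_j=\cost(X,x_j)$ are finite. Let $\beta_j=s_j/s_{j-1}$, so that $x_j=s_j(1-1/\beta_j)$. A target $u\in B\cap(x_{j-1},x_j]$ satisfies $s_j/c\le u\le x_j$. Hence this set has logarithmic length at most $\varphi(\beta_j)\ln\beta_j$, where
\[
\varphi(\beta)=\frac{\max\{0,\ \ln(c(1-1/\beta))\}}{\ln\beta}.
\]
Suppose that $c<\Phi(L,r)$. Then $\varphi<1/L$ on $I_r$. We claim that there is $\lambda<1/L$ such that $\varphi(\beta_j)\le\lambda$ for all large $j$. If $r=\infty$, this holds because $\varphi$ is continuous and tends to $0$ at both ends of $(1,\infty)$.

If $r<\infty$, write $I_r=[\zeta_1,\zeta_2]$. Targets just above $x_j$ show that $s_{j+1}\le rx_j$. Equivalently, $\beta_{j+1}\le\psi(\beta_j)$, where $\psi(\beta)=r(1-1/\beta)$. The function $\psi$ is increasing, it fixes $\zeta_1$ and $\zeta_2$, and $\psi(\beta)<\beta$ outside $I_r$. If some $\beta_j$ were below $\zeta_1$, the sequence would decrease to a limit $\beta\in[1,\zeta_1)$ with $\beta\le\psi(\beta)$, which is impossible. Moreover, the iterates of $\psi$ from $r$ decrease to $\zeta_2$, so $\limsup_j\beta_j\le\zeta_2$. The claim now follows from the continuity of $\varphi$.

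If $B\cap[1,y]$ meets $(x_{j-1},x_j]$, then $s_j\le cy$. Summing over $j$, the logarithmic length of $B\cap[1,y]$ is at most $\lambda\ln(cy)+O(1)$. This contradicts the assumption on the density.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:advice}]
For the upper bounds, let $L$ be an integer and let $\beta\in I_r$. Consider the $L$ strategies $X_a=\{\beta^{j+a/L}:j\in\mathbb Z\}$, for $0\le a<L$. Each has ratio at most $\beta^2/(\beta-1)\le r$. For any target $u$, one of them has a bid in $[u,\beta^{1/L}u)$, and so it pays at most $u\,\beta^{1+1/L}/(\beta-1)$. The advice identifies this strategy, with $L=2^b$ in (ii) and $L=M$ in (iii). The bounds follow from Theorem~\ref{thm:transfer}(a), and the resulting algorithms are efficient.

For the lower bounds, suppose that clustering achieves ratio $2c$ with robustness $2r$. By Theorem~\ref{thm:transfer}(b) or (c), bidding achieves ratio $(1+\eps)c$ with robustness $(1+\eps)r$, for every $\eps>0$. In particular, $r\ge4$ by Theorem~\ref{thm:bidding}.

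In (i) and (ii), each target is served within ratio $(1+\eps)c$ by at least one of the $L$ strategies. In (iii), each pattern of at most $H$ false answers produces a different observation, so each target is served within this ratio by at least $\sum_{j\le H}\binom bj$ of the $2^b$ strategies. By averaging, some strategy serves a set of upper logarithmic density at least $1/L$, respectively $1/\Lambda$. We apply Lemma~\ref{lem:density} and let $\eps\to0$, noting that $\Phi$ is continuous in $r$.
\end{proof}

\end{document}
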